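# Triply graded homology of strongly involutive links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an oriented link in $S^3$ which is reversed by a rotation of order two. We construct an involution of the integral triply graded Khovanov–Rozansky homology of $L$ whose isomorphism class depends only on the link and its symmetry. We compute its graded trace in closed form, using the Hecke module with basis indexed by the involutions in a symmetric group.

## Introduction and statement of results

**0.1.** Let $\rho$ be the rotation of $S^3$ by $\pi$ about an unknotted circle. A *strongly involutive link* is an oriented link which $\rho$ maps to itself, reversing its orientation. Two such links are equivalent if they correspond under an orientation preserving diffeomorphism of $S^3$ commuting with $\rho$. The connected ones are the strongly invertible knots.

Refinements of Khovanov homology which record the symmetry were given by Couture [C], Lobb and Watson [LW] and Sano [S]. Symmetries of symplectic Khovanov–Rozansky homology are studied in [AHM]. Collari and Lisca [CL] recently defined an equivariant analogue of the HOMFLY-PT polynomial by skein relations.

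This raises two problems. The first is to refine the triply graded homology of [KR], [Kh] to an invariant of strongly involutive links. The second is to find an equivariant analogue of the Jones–Ocneanu formula [J], which expresses the HOMFLY-PT polynomial through representations of Hecke algebras. As far as I know both were open. They are solved in Theorems 0.4 and 0.6.

**0.2.** Let $B_n$ be the braid group with generators $\sigma_1,\dots,\sigma_{n-1}$. We have $B_{n-1}\subset B_n$, and $B_0=B_1=\{1\}$. Let $\gamma\mapsto\bar\gamma$ be the antiautomorphism fixing each $\sigma_i$, and let $\gamma\mapsto\gamma^*$ be the automorphism $\sigma_i\mapsto\sigma_{n-i}$. Let $\Pi_n=\{\alpha\in B_n;\ \bar\alpha=\alpha\}$ be the set of *palindromic* braids.

For $\alpha,\beta\in\Pi_n$ the closure of $\alpha\beta$ is a strongly involutive link $L(\alpha,\beta)$, the axis of $\rho$ passing through the middles of $\alpha$ and $\beta$. We use the equivariant Alexander and Markov theorems of Merz [M] in the following form.

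*Every strongly involutive link is equivalent to some $L(\alpha,\beta)$. Pairs which give equivalent links are joined by a sequence of the following moves, where $\epsilon,\eta\in\{1,-1\}$:*

(i) $(\alpha,\beta)\leftrightarrow(\beta,\alpha)$ and $(\alpha,\beta)\leftrightarrow(\alpha^*,\beta^*)$;

(ii) $(\gamma\alpha\bar\gamma,\beta)\leftrightarrow(\alpha,\bar\gamma\beta\gamma)$, for $\alpha,\beta\in\Pi_n$, $\gamma\in B_n$;

(iii) $(\alpha,\beta)\in\Pi_n^2\leftrightarrow(\alpha,\beta\sigma_n^\eta)\in\Pi_{n+1}^2$, for $\beta\in\Pi_{n-1}$;

(iv) $(\alpha,\beta)\in\Pi_n^2\leftrightarrow(\alpha\sigma_{n+1}^\epsilon,\ \sigma_n^\eta\beta\sigma_{n+1}^{-\epsilon}\sigma_n^\eta)\in\Pi_{n+2}^2$.

Move (iii) is a stabilization at a fixed point of $\rho$, and (iv) is a symmetric pair of stabilizations. We have used (i), (ii) to place them at the last strand.

**0.3.** Let $\mathbf k$ be $\mathbf Z$ or a field. Let $R=\mathbf k[x_1,\dots,x_n]$ with $\deg x_i=2$. We regard $R$-bimodules as modules over $R^e=\mathbf k[x_1,\dots,x_n,x_1',\dots,x_n']$. Let $\tau$ be the involution $x_i\leftrightarrow x_i'$ of $R^e$. A *flip* of a complex of graded $R^e$-modules is a $\tau$-semilinear chain map to itself which preserves degrees.

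Let $F(\alpha)$ be the Rouquier complex of $\alpha$ (see 1.1). For $\alpha\in\Pi_n$ we construct in 1.2 a canonical homotopy class of flips $\iota_\alpha$ of $F(\alpha)$, with square $1$.

For $\alpha,\beta\in\Pi_n$ consider the total complex of the double complex
$$\operatorname{Tor}^{R^e}_j(F(\alpha)^r,F(\beta)^s).$$
Let $H^{k,j,d}(\alpha,\beta)$ be the part of internal degree $d+2j$ of its $k$-th cohomology. The flips $\iota_\alpha,\iota_\beta$ induce an involution $\iota$ of this $\mathbf k$-module.

Let $L=L(\alpha,\beta)$ have $c$ components, let $e$ be the exponent sum of $\alpha\beta$, and let $p=(e+n-c)/2\in\mathbf Z$. We set
$$\mathbf H^{k,j,d}(L)=H^{k+p,\,j+p,\,d-n+1}(\alpha,\beta).$$
If $\iota$ is forgotten, this is the triply graded homology of $L$ (see 1.3).

**Theorem 0.4.** *The isomorphism class of the triply graded $\mathbf k$-module with involution $(\mathbf H(L),\iota)$ depends only on the equivalence class of the strongly involutive link $L$.*

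The proof is given in §2.

**0.5.** We now take $\mathbf k=\mathbf Q$ and set
$$\chi_n(\alpha,\beta)=\sum_{k,j,d}(-1)^ka^jv^d\operatorname{tr}(\iota,H^{k,j,d}(\alpha,\beta))\in\mathbf Z((v))[a].$$
The corresponding trace on $\mathbf H(L)$ is the invariant $Q(L)=(-a)^{-p}v^{n-1}\chi_n(\alpha,\beta)$.

Let $\mathcal H_n$ be the quotient of $\mathbf Q(v)[B_n]$ by the relations $\sigma_i-\sigma_i^{-1}=v^2-v^{-2}$. Let $T_\gamma$ be the image of $\gamma\in B_n$. For $w\in S_n$ let $|w|$ be its length and $\sigma_w$ its positive lift to $B_n$. For $s=s_i=(i,i+1)$ we write $T_s=T_i=T_{\sigma_i}$.

Let $M_n$ be the $\mathbf Q(v)$-vector space with basis $\{\mathbf a_w;\ w\in S_n,\ w^2=1\}$. By Lusztig and Vogan [LV1] it is an $\mathcal H_n$-module. In the normalization of [L, 0.6] the action is:

(a) $T_s\mathbf a_w=\mathbf a_{sws}$ if $sw\ne ws$, $|sw|>|w|$;

(b) $T_s\mathbf a_w=\mathbf a_{sws}+(v^2-v^{-2})\mathbf a_w$ if $sw\ne ws$, $|sw|<|w|$;

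(c) $T_s\mathbf a_w=\mathbf a_w+(v+v^{-1})\mathbf a_{sw}$ if $sw=ws$, $|sw|>|w|$;

(d) $T_s\mathbf a_w=(v-v^{-1})\mathbf a_{sw}+(v^2-v^{-2}-1)\mathbf a_w$ if $sw=ws$, $|sw|<|w|$.

Let $t(w)$ be the number of $2$-cycles of $w$. We define a bilinear form on $M_n$ by
$$(\mathbf a_w,\mathbf a_y)=\delta_{w,y}\,(1-v^2)^{-n}\Big(\frac{v^2-1}{v^2+1}\Big)^{t(w)}.$$

For a partition $\lambda$ of $n$ let $V_\lambda$ be the corresponding simple $\mathcal H_n$-module, labelled so that $T_i=v^2$ on $V_{(n)}$. Let $e_\lambda$ be its central idempotent. We set
$$c_\lambda=\prod_{(i,j)\in\lambda}\big(1+(-1)^{i}a\,v^{2(j-i)}\big),$$
where $(i,j)$ is the box in row $i\ge1$ and column $j\ge1$.

**Theorem 0.6.** (a) *Any $\alpha\in\Pi_n$ is of the form $\gamma\sigma_w\bar\gamma$ with $\gamma\in B_n$, $w^2=1$. The vector $m_\alpha=(-1)^{|w|}T_\gamma\mathbf a_w\in M_n$ depends only on $\alpha$.*

(b) *For $\alpha,\beta\in\Pi_n$ we have*
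$$\chi_n(\alpha,\beta)=\sum_{\lambda\vdash n}c_\lambda\,(m_\alpha,e_\lambda m_\beta).$$

The proof is given in §3 and §4. The device of interchanging the two sides of a Soergel bimodule and taking traces, and its relation to $M_n$, are due to Lusztig and Vogan [LV2].

The invariant $Q$ satisfies two skein relations (see 3.1). I expect it to agree with the polynomial of [CL] after a change of variables and normalization. I have not checked this, and nothing below uses it.

**0.7.** Let $L$ be a knot. We set $U=(1-a)/(1-v^2)$ and write $Q(L)/U=\sum Q_{j,d}\,a^jv^d$. Let $\bar{\mathbf H}(L)$ be the reduced rational homology; it also carries an involution (see 5.1). The numbers $P_{j,d}=\sum_k(-1)^k\dim\bar{\mathbf H}^{k,j,d}(L)$ are, up to sign, the coefficients of the HOMFLY-PT polynomial.

**Corollary 0.8.** (a) *For any strongly invertible knot $L$ we have $\sum_k\dim\bar{\mathbf H}^{k,j,d}(L)\ge|Q_{j,d}|$.*

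(b) *If $L$ is a two-bridge knot, then $|Q_{j,d}|\le|P_{j,d}|$, and the $\pm1$ eigenspaces of $\iota$ on $\bigoplus_k\bar{\mathbf H}^{k,j,d}(L)$ have dimensions $|P_{j,d}\pm Q_{j,d}|/2$.*

By 0.6, the bound (a) can be computed in the Hecke algebra. It can be stronger than the bound given by the HOMFLY-PT polynomial (see 5.3).

**0.9.** *Notation.* For a graded module $X$ we set $X(1)^d=X^{d+1}$. We write $X^\tau$ for $X$ with the action twisted by $\tau$. Factors of a tensor product of complexes are permuted with the Koszul sign rule.

## 1. The flip of a Rouquier complex

**1.1.** Let $\mathcal B_i=R\otimes_{R^{s_i}}R(1)$. We define complexes, with $\mathcal B_i$ in cohomological degree $0$, by
$$F(\sigma_i)=[\mathcal B_i\to R(1)],\qquad F(\sigma_i^{-1})=[R(-1)\to\mathcal B_i].$$
The first map is multiplication and the second is $1\mapsto x_i-x'_{i+1}$. For a braid word we take the tensor product over $R$. Up to homotopy equivalence the result $F(\gamma)$ depends only on the braid $\gamma$; see [R], and [Kr] for integer coefficients. We write $F_n(\gamma)$ when $n$ has to be specified.

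Tensoring with $F(\gamma)$ is an autoequivalence of the homotopy category of bounded complexes of graded bimodules. The degree zero endomorphisms of the bimodule $R$ are the scalars. Hence:

(a) *The endomorphism ring of $F(\gamma)$ in the homotopy category is $\mathbf k$.*

The complexes $F(\sigma_i^{\pm1})$ consist of free modules and are split, both as complexes of left and of right $R$-modules. Their cohomology lies in degree $0$ and is free of rank one on either side. It is generated by $x_i-x_i'$ for $F(\sigma_i)$ and by $1$ for $F(\sigma_i^{-1})$. The Künneth formula gives:

(b) *The cohomology of $F(\gamma)$ lies in degree $0$ and is free of rank one on either side. Its part $\ell(\gamma)$ of lowest internal degree is free of rank one over $\mathbf k$, and $\ell(\gamma\gamma')=\ell(\gamma)\otimes\ell(\gamma')$.*

**1.2.** In $\mathcal B_i$ we have $x_i-x_{i+1}'=x_i'-x_{i+1}$. Hence $\tau$ induces a flip of $F(\sigma_i^{\pm1})$, which we call the *obvious* flip. Reversing tensor factors, we obtain $F(\gamma)^\tau\cong F(\bar\gamma)$.

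Let $\alpha\in\Pi_n$. Then $F(\alpha)^\tau$ is homotopy equivalent to $F(\alpha)$. By 1.1(a), the homotopy classes of flips of $F(\alpha)$ form a free $\mathbf k$-module of rank one, generated by an equivalence. An equivalence acts on $\ell(\alpha)$ by a unit. Thus:

(a) *There is a unique homotopy class $\iota_\alpha$ of flips of $F(\alpha)$ which acts as $1$ on $\ell(\alpha)$.*

By 1.1(a) its square is $1$. By uniqueness it is compatible with every homotopy equivalence between two models of $F(\alpha)$. From the generators given in 1.1 we see:

(b) *$\iota_{\sigma_i^{-1}}$ is the obvious flip, and $\iota_{\sigma_i}$ is minus the obvious flip.*

Uniqueness also gives:

(c) *If $\alpha$ is obtained by placing palindromic braids $\alpha',\alpha''$ side by side, then $F(\alpha)=F(\alpha')\otimes_{\mathbf k}F(\alpha'')$ and $\iota_\alpha=\iota_{\alpha'}\otimes\iota_{\alpha''}$.*

**1.3.** If the bimodules $X,Y$ are free on either side, then $\operatorname{Tor}_j^{R^e}(X,Y)=HH_j(X\otimes_RY^\tau)$. Hence $H(\alpha,\beta)$ is obtained from $F(\alpha\bar\beta)=F(\alpha\beta)$ by taking Hochschild homology termwise and then cohomology. This is the description of triply graded homology in [Kh].

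## 2. Proof of Theorem 0.4

**2.1.** Let $A$ be a polynomial ring over $\mathbf k$. Let $\mathcal D(A)$ be the bounded above derived category of graded $A$-modules, realized as the homotopy category of bounded above complexes of free modules. Let $\mathcal K(A)$ be the homotopy category of bounded complexes in the additive category $\mathcal D(A)$. This setting for Markov moves is used in [H].

A bounded complex of $A$-modules defines an object of $\mathcal K(A)$, term by term. If $\tau$ is an involution permuting the variables of $A$, a flip of $X\in\mathcal K(A)$ means a morphism $X\to X^\tau$.

Suppose given finitely many objects $X_r\in\mathcal K(A_r)$, each variable occurring in at most two of the rings $A_r$. Their *contraction* is their tensor product over the shared variables, regarded as an object over the unshared variables. It may be formed in any order. The associativity and commutativity isomorphisms involved are natural, so they commute with flips induced from the factors.

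The module $D_{x,z}=\mathbf k[x,z]/(x-z)$ is a unit for contraction. We give $D=D_{x,x'}$ the identity flip. Contracting the two variables of one strand with a copy of $D$ is called *closing* that strand.

The module $H(\alpha,\beta)$ is obtained from the contraction of $F(\alpha)$ and $F(\beta)$ by taking homology termwise and then cohomology.

**2.2.** We show that moves (i), (ii) preserve $(H,\iota)$. For the interchange of $\alpha,\beta$ this is the commutativity of the tensor product. For $*$ we use the automorphism $x_i\mapsto x_{n+1-i}$ and the uniqueness in 1.2(a).

For (ii), take $F(\alpha)$ in the variables $(x,x')$ and $F(\beta)$ in the variables $(y,y')$. Take also two copies of $F(\gamma)$, in the variables $(y,x)$ and $(y',x')$. Here each letter stands for $n$ variables. The contraction of these four objects has a flip which acts by $\iota_\alpha,\iota_\beta$ and interchanges the copies of $F(\gamma)$.

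Contracting first over $x,x'$ gives
$$F(\gamma)\otimes_RF(\alpha)\otimes_RF(\gamma)^\tau=F(\gamma\alpha\bar\gamma).$$
The induced flip fixes $g\otimes f\otimes g$ for $g\in\ell(\gamma)$, $f\in\ell(\alpha)$. There is no sign, since these classes have cohomological degree $0$. Hence:

(a) *This flip of $F(\gamma\alpha\bar\gamma)$ is $\iota_{\gamma\alpha\bar\gamma}$.*

Contracting first over $y,y'$ gives in the same way $F(\bar\gamma\beta\gamma)$ with $\iota_{\bar\gamma\beta\gamma}$. This proves the invariance under (ii).

We write $\{1\}$ and $\{-1\}$ for the shifts which add $(1,1,-1)$ and $(0,0,-1)$ respectively to the degree $(k,j,d)$.

**Lemma 2.3.** *Closing the second strand of $F_2(\sigma_1^\eta)$, with its flip $\iota_{\sigma_1^\eta}$, gives $D\{\eta\}$ with the identity flip.*

We call the variables $x,y,x',y'$ and set $A=\mathbf k[x,x']$. On $\mathcal B_1$ and on $R$ we have
$$\delta:=x-x'=y'-y,\qquad u:=x-y'=x'-y.$$
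Thus $\tau\delta=-\delta$ and $\tau u=u$. As $A$-modules,
$$\mathcal B_1(-1)=A[u]/(\delta u)=A\oplus uD[u],\qquad R=D[u].$$
So, as complexes of $A$-modules, $F_2(\sigma_1^{-1})$ is the direct sum of $A(1)$ and a contractible complex, and $F_2(\sigma_1)$ is the direct sum of $[A\to D](1)$ and a contractible complex. These decompositions are stable under the flips.

Closing the second strand replaces a term $X$ by the Koszul complex
$$K(X)=[X\theta\xrightarrow{\ \delta\ }X],\qquad\deg\theta=2,\quad\tau\theta=-\theta.$$
This depends only on the $A$-module structure of $X$.

For $\eta=-1$ we obtain $K(A)(1)\cong D(1)$. By 1.2(b) its flip is the identity.

For $\eta=1$ we obtain $[K(A)\to D\oplus D\theta](1)$. The component $K(A)\to D$ is an isomorphism in $\mathcal D(A)$. Hence the inclusion of $D\theta(1)$, placed in cohomological degree $1$, is an isomorphism in $\mathcal K(A)$. The generator $\theta$ has degree $(1,1,-1)$. The flip fixes it, because the sign in 1.2(b) cancels the sign in $\tau\theta=-\theta$. The lemma is proved.

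**2.4.** In the situation of move (iii), 1.2(c) gives
$$F_{n+1}(\alpha)=F_n(\alpha)\otimes D,\qquad F_{n+1}(\beta\sigma_n^\eta)=F_{n-1}(\beta)\otimes F_2(\sigma_1^\eta),$$
compatibly with flips. We contract first over $x_{n+1},x_{n+1}'$ and apply 2.3. This gives:

(a) *Move (iii) replaces $(H,\iota)$ by $(H,\iota)\{\eta\}$.*

**2.5.** We show:

(a) *Move (iv) replaces $(H,\iota)$ by $(H,\iota)\{\eta\}\{\eta\}$.*

By 1.2(c) and 2.2(a), the new pair is described, together with its flip, by the contraction of $F_n(\alpha)$, $F_n(\beta)$ and the following four objects:
$$\begin{aligned}
C_1&=F_2(\sigma_1^\epsilon)\ \text{ in }(y,q;\,y',q'),& C_2&=F_2(\sigma_1^{-\epsilon})\ \text{ in }(r,q;\,r',q'),\\
C_3&=F_2(\sigma_1^\eta)\ \text{ in }(x,y;\,z,r),& C_4&=F_2(\sigma_1^\eta)\ \text{ in }(x',y';\,z',r').
\end{aligned}$$
Here $x,x'$ are the variables of the last strand of $F_n(\alpha)$, and $z,z'$ are those of the last strand of $F_n(\beta)$. The remaining variables of these two complexes are shared.

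Let $G\in\mathcal K(\mathbf k[x,x',z,z'])$ be the contraction of $C_1,\dots,C_4$. The object $G$ and its flip do not depend on $n,\alpha,\beta$.

We first compute $G$ without its flip. The contraction of $C_1,C_4,C_2$ is $F_3(\sigma_2^\epsilon\sigma_1^\eta\sigma_2^{-\epsilon})$ with its third strand closed. We have
$$\sigma_2^\epsilon\sigma_1^\eta\sigma_2^{-\epsilon}=\sigma_1^{-\epsilon}\sigma_2^\eta\sigma_1^\epsilon.$$
By 2.3 this contraction is therefore
$$F_2(\sigma_1^{-\epsilon}\sigma_1^\epsilon)\{\eta\}\cong(D_{x',z'}\otimes D_{y,r})\{\eta\}.$$
Contracting with $C_3$ and using 2.3 again, we obtain
$$G\cong(D_{x,z}\otimes D_{x',z'})\{\eta\}\{\eta\}.$$

A degree preserving semilinear endomorphism of $D_{x,z}\otimes D_{x',z'}=\mathbf k[x,x']$ is a scalar multiple of $\tau$. Hence move (iv) replaces $(H,\iota)$ by $(H,\kappa\iota)\{\eta\}\{\eta\}$, where $\kappa\in\mathbf k$ depends only on $\epsilon,\eta$.

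To find $\kappa$ we take $n=1$ and $\alpha=\beta=1$. Then $H^{0,0,0}=\mathbf k$, and $\iota=1$ on it. The new pair is $(\sigma_2^\epsilon,\sigma_1^\eta\sigma_2^{-\epsilon}\sigma_1^\eta)$. The pairs for the two values of $\epsilon$ are related by moves (i), (ii). For $\epsilon=-\eta$ the pair equals $(\sigma_2^{-\eta},\sigma_2^\eta\sigma_1^\eta\sigma_2^\eta)$, which moves (i), (ii) take to $(\sigma_1^\eta,\sigma_2^\eta)$.

This last pair is reached from $(1,1)$ by moves (i), (iii):
$$(1,1)\to(1,\sigma_1^\eta)\to(\sigma_1^\eta,1)\to(\sigma_1^\eta,\sigma_2^\eta).$$
By 2.2 and 2.4 we get $\kappa=1$. This proves (a).

The shifts in 2.4(a) and 2.5(a) are compensated by the normalization in 0.3. Theorem 0.4 now follows from 0.2.

## 3. The module $N_n$

**3.1.** From now on $\mathbf k=\mathbf Q$. For $\alpha,\beta\in\Pi_n$ we show:
$$\chi_n(\sigma_i\alpha\sigma_i,\beta)-\chi_n(\sigma_i^{-1}\alpha\sigma_i^{-1},\beta)=(v^2-v^{-2})\chi_n(\alpha,\beta).\tag{a}$$
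If $\alpha$ lies in the subgroup generated by the $\sigma_j$ with $|j-i|\ge2$, we also show:
$$\chi_n(\alpha\sigma_i,\beta)+\chi_n(\alpha\sigma_i^{-1},\beta)=(v^{-1}-v)\chi_n(\alpha,\beta).\tag{b}$$

The complexes in 0.3 are finite dimensional in each internal degree. So the alternating sum of traces may be computed before passing to cohomology.

For (a) we use the flip 2.2(a) of $F(\sigma_i^\eta)\otimes F(\alpha)\otimes F(\sigma_i^\eta)^\tau$. Ignoring the differential, this object is a sum of four parts.

- The part with two factors $\mathcal B_i$ makes a contribution independent of $\eta$.
- The two parts with one factor $\mathcal B_i$ are interchanged by the flip, so they contribute $0$.
- The last part is $F(\alpha)(2\eta)$, moved by $2\eta$ in cohomological degree. The flip interchanges two factors of odd degree, so it acts as $-\iota_\alpha$. This part contributes $-v^{-2\eta}\chi_n(\alpha,\beta)$.

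This proves (a).

For (b) we use 1.2(b),(c). Let $b$ be the contribution of the term $\mathcal B_i$ with the obvious flip. Then
$$\chi_n(\alpha\sigma_i,\beta)=-b+v^{-1}\chi_n(\alpha,\beta),\qquad\chi_n(\alpha\sigma_i^{-1},\beta)=b-v\chi_n(\alpha,\beta),$$
and (b) follows.

**3.2.** The group $B_n$ acts on the $\mathbf Q(v)$-vector space with basis $\{[\alpha];\ \alpha\in\Pi_n\}$ by $\gamma[\alpha]=[\gamma\alpha\bar\gamma]$. Let $N_n$ be its largest quotient $B_n$-module in which
$$[\sigma_i\alpha\sigma_i]-[\sigma_i^{-1}\alpha\sigma_i^{-1}]=(v^2-v^{-2})[\alpha]\quad\text{for all }\alpha,\tag{a}$$
$$[\alpha\sigma_i]+[\alpha\sigma_i^{-1}]=(v^{-1}-v)[\alpha]\quad\text{for }\alpha\text{ as in 3.1(b)}.\tag{b}$$
By (a), $N_n$ is an $\mathcal H_n$-module. There is a natural $\mathcal H_{n-1}$-linear map $N_{n-1}\to N_n$, which we omit from the notation.

We call a bilinear form *invariant* if each $T_i$ is self-adjoint for it. By 2.2 and 3.1, $\chi_n$ defines a symmetric invariant form on $N_n$ with values in $\mathbf Q((v))[a]$.

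**Lemma 3.3.** *The linear map $\phi:M_n\to N_n$, $\mathbf a_w\mapsto(-1)^{|w|}[\sigma_w]$, is $\mathcal H_n$-linear and surjective.*

In the case 0.5(a) we have $\sigma_{sws}=\sigma_s\sigma_w\sigma_s$, so that formula holds for the images under $\phi$. Formula 0.5(b) follows from it by the quadratic relation.

Now let $s=s_i$, and let the involution $w$ fix $i$ and $i+1$. We show by induction on $|w|$ that
$$[\sigma_w\sigma_i]+[\sigma_w\sigma_i^{-1}]=(v^{-1}-v)[\sigma_w].\tag{a}$$
If $w$ is a product of commuting simple reflections, this is 3.2(b). Otherwise let $j$ be maximal with $w(j)\ge j+2$. Then $w(j)>w(j+1)$ and $s_jw\ne ws_j$, so that $|s_jws_j|=|w|-2$. Also $j\ne i,i+1$.

If $j\ne i-1$, then (a) is obtained by applying $T_j$ to the same identity for $s_jws_j$.

If $j=i-1$, then $w(j)\ge i+2$. The involution $w'=s_is_jws_js_i$ fixes $i-1,i$ and has length $|w|-4$. For any integer $r$ we have
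$$\sigma_w\sigma_i^r=\sigma_j\sigma_i(\sigma_{w'}\sigma_j^r)\sigma_i\sigma_j.$$
Thus (a) is obtained by applying $T_jT_i$ to the identity for $w'$ and $s_j$. This proves (a).

Since $\sigma_w$ commutes with $\sigma_i$, identity (a) reads
$$(1+T_s^{-1})\phi(\mathbf a_{sw})=(v-v^{-1})\phi(\mathbf a_w).$$
By the quadratic relation this is 0.5(d) for $sw$. Multiplying by $T_s$ and dividing by $v-v^{-1}$ then gives 0.5(c). Hence $\phi$ is $\mathcal H_n$-linear.

For surjectivity it is enough to prove the first sentence of 0.6(a). This is known [DGKT]; we include the argument. Multiplying $\alpha$ on both sides by a power of the full twist, we may assume that $\alpha$ is positive.

If $\alpha=\sigma_i\alpha'\sigma_i$ with $\alpha'$ positive, then $\alpha'\in\Pi_n$ and we use induction on the length. Assume that there is no such factorization. Let $J$ be the set of generators dividing $\alpha$ on the left; since $\alpha\in\Pi_n$, it is also the set of those dividing $\alpha$ on the right. Their least common multiple is $\sigma_w$, where $w$ is the longest element of the corresponding parabolic subgroup. So $\alpha=\sigma_w\alpha_1$ with $\alpha_1$ positive.

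If $\alpha_1\ne1$, its last letter belongs to $J$, hence divides $\sigma_w$ on the left. This contradicts our assumption. Thus $\alpha=\sigma_w$. The lemma is proved.

**3.4.** Let $n\ge2$, $x,y\in N_{n-1}$ and $\beta\in\Pi_{n-2}$. We have
$$\chi_n(x,y)=U\chi_{n-1}(x,y),\tag{a}$$
$$\chi_n([\beta\sigma_{n-1}],y)=-av^{-1}\chi_{n-1}([\beta],y),\qquad\chi_n([\beta\sigma_{n-1}^{-1}],y)=v^{-1}\chi_{n-1}([\beta],y).\tag{b}$$
Indeed, a free strand tensors $H$ with $\mathbf Q[x_n]\oplus\mathbf Q[x_n]\theta$, where $\iota\theta=-\theta$. This gives (a), and also $\chi_1(1,1)=U$. Formula (b) follows from 2.4(a).

Let $w$ be an involution with $w(k)=n$, $k<n$. Conjugating successively by $s_k,\dots,s_{n-2}$ lowers the length by $2$ at each step. Hence
$$[\sigma_w]=T_k\cdots T_{n-2}[\beta\sigma_{n-1}]\quad\text{for some }\beta\in\Pi_{n-2}.\tag{c}$$
Using 3.3 and 3.2(b) we deduce:

(d) *As an $\mathcal H_{n-1}$-module, $N_n$ is generated by $N_{n-1}$ and the elements $[\beta\sigma_{n-1}^{-1}]$, $\beta\in\Pi_{n-2}$.*

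## 4. Proof of Theorem 0.6

**4.1.** Let $\chi_n^0$ be the value of $\chi_n$ at $a=0$. From 3.4(b),(c) and invariance we obtain:

(a) *$\chi_n^0([\sigma_w],y)=0$ if $w(n)\ne n$ and $y\in N_{n-1}$.*

By 3.4(a) and induction on $n$, it follows that
$$\chi_n^0(\phi\mathbf a_w,\phi\mathbf a_1)=\delta_{w,1}(1-v^2)^{-n}=(\mathbf a_w,\mathbf a_1).$$
The formulas 0.5(a)–(d) show that the form $(\ ,\ )$ is invariant. By 0.5(a),(c) and induction on length,(b) *$\mathbf a_1$ generates $M_n$.*

Hence
$$\chi_n^0(\phi m,\phi m')=(m,m')\quad\text{for all }m,m'\in M_n.\tag{c}$$
Since $(\ ,\ )$ is nondegenerate, $\phi$ is injective. We identify $M_n$ with $N_n$ through $\phi$. Then $m_\alpha=[\alpha]$, and 0.6(a) is proved.

**4.2.** We use the following standard facts on the split semisimple algebra $\mathcal H_n$ (see [GP]). Let $\Delta_n\in B_n$ be the half twist.

- The restriction of $V_\lambda$ to $\mathcal H_{n-1}$ is the sum of the $V_\mu$ with $\mu$ obtained by removing a box from $\lambda$.
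- Each $V_\lambda$ has a nondegenerate invariant form. Hence distinct isotypic components of a module are orthogonal for every invariant form.
- The full twist $\Delta_n^2$ acts on $V_\lambda$ as $\prod_{(i,j)\in\lambda}v^{4(j-i)}$.
- The element $e_\lambda$ is regular at $v=1$, where it becomes the corresponding central idempotent of $\mathbf Q[S_n]$.

The automorphism $*$ preserves the relations of 3.2, and $[\Delta_n^2\alpha]=T_{\Delta_n}[\alpha^*]$. Hence there is a well defined linear map
$$Z_n:M_n\to M_n,\qquad[\alpha]\mapsto[\Delta_n^2\alpha].$$
It commutes with $\mathcal H_n$, and $Z_n^2=T_{\Delta_n^2}$.

**Lemma 4.3.** *The map $Z_n$ acts on $e_\lambda M_n$ as the scalar*
$$z_\lambda=\prod_{(i,j)\in\lambda}(-1)^{i-1}v^{2(j-i)}.$$

In the basis $\mathbf a_w$, the matrices of $T_i$ and $Z_n$ have entries in $\mathbf Z[v,v^{-1}]$. We specialize to $v=1$. By 0.5, the span of the $\mathbf a_w$ with $t(w)\ge t$ is then stable under $S_n$. It is also stable under $*$, hence under $Z_n$.

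On the $t$-th subquotient of this filtration, $s_i$ takes $\mathbf a_w$ to $-\mathbf a_w$ if $w(i)=i+1$, and to $\mathbf a_{s_iws_i}$ otherwise. We may therefore identify $\mathbf a_w$ with the monomial $\prod_{i<w(i)}\xi_{i,w(i)}$ in commuting variables $\xi_{ij}=-\xi_{ji}$.

This representation is induced from the centralizer $(S_2\wr S_t)\times S_{n-2t}$, by the character which is the sign on each $S_2$ and is trivial on $S_t$ and $S_{n-2t}$. By [IRS], it is the sum, without multiplicities, of the simple modules whose partitions have exactly $n-2t$ columns of odd length.

It follows that $e_\lambda M_n\cong V_\lambda$. By 4.2, $Z_n$ acts on it as $\pm\prod v^{2(j-i)}$.

On the $t$-th subquotient, $Z_n$ replaces each factor $\xi_{ij}$ by $\xi_{ji}$, so it acts as $(-1)^t$. If $\lambda$ has $n-2t$ columns of odd length, then $t$ is the number of its boxes in even rows. The lemma is proved.

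**4.4.** Let $n\ge2$, let $\mu$ be a partition of $n-1$, and let $y\in e_\mu M_{n-1}$. We show:

(a) *$\chi_n^0(Z_nx,y)=z_\mu\chi_n^0(x,y)$ for $x\in M_{n-1}$;*

(b) *$\chi_n^0(Z_nx,y)=0$ for $x=h[\beta\sigma_{n-1}^{-1}]$ with $h\in\mathcal H_{n-1}$, $\beta\in\Pi_{n-2}$.*

These identities are modelled on Kálmán's relation [Ka] between the full twist and the extreme coefficients of the HOMFLY-PT polynomial.

Let $J_n=\sigma_{n-1}\cdots\sigma_1\sigma_1\cdots\sigma_{n-1}$ and $J_1=1$. The braid $J_n$ is palindromic and commutes with $B_{n-1}$. We have $\Delta_n^2=\Delta_{n-1}^2J_n$.

The map $Z_nZ_{n-1}^{-1}:M_{n-1}\to M_n$ is $\mathcal H_{n-1}$-linear. By 0.5(a),(c) it takes $\mathbf a_1$ to
$$[J_n]=T_{n-1}\cdots T_1\mathbf a_1=\mathbf a_1+(v+v^{-1})\sum_{k<n}\mathbf a_{(k,n)}.$$
By 4.1(a),(b) it follows that $\chi_n^0(Z_nZ_{n-1}^{-1}x',y')=\chi_n^0(x',y')$ for all $x',y'\in M_{n-1}$. We take $x'=Z_{n-1}x$ and $y'=y$. Now 4.3 and the orthogonality of isotypic components give (a).

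For (b) we note that
$$\Delta_n^2\beta\sigma_{n-1}^{-1}=J_{n-1}\,(\Delta_{n-2}^2\beta\,\sigma_{n-1})\,J_{n-1}.$$
Hence $Z_nx=hT_{J_{n-1}}[\beta'\sigma_{n-1}]$, where $\beta'=\Delta_{n-2}^2\beta\in\Pi_{n-2}$. Since $hT_{J_{n-1}}\in\mathcal H_{n-1}$, (b) follows from 3.4(b).

**4.5.** By 4.1(c), Theorem 0.6(b) is equivalent to the following statement.

(a) *If $x\in e_\lambda M_n$ and $y\in M_n$, then $\chi_n(x,y)=c_\lambda\chi_n^0(x,y)$.*

We argue by induction on $n$. For $n=1$, (a) holds since $\chi_1(1,1)=U$.

Let $n\ge2$ and $y\in e_\mu M_{n-1}$. We first show that for all $x\in M_n$,
$$\chi_n(x,y)=c_\mu\big(\chi_n^0(x,y)-az_\mu^{-1}\chi_n^0(Z_nx,y)\big).\tag{b}$$
By 3.4(d) it is enough to consider the two kinds of elements $x$ in 4.4.

If $x\in M_{n-1}$, then by 3.4(a) and the induction hypothesis the left side is $(1-a)c_\mu\chi_n^0(x,y)$. By 4.4(a), so is the right side.

If $x=h[\beta\sigma_{n-1}^{-1}]$, then by 3.4(b) and the induction hypothesis the left side is $c_\mu\chi_n^0(x,y)$. By 4.4(b), so is the right side. This proves (b).

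Now let $x\in e_\lambda M_n$. If $\mu\not\subset\lambda$, both sides of (a) vanish, by 4.2 applied to $\mathcal H_{n-1}$. If $\lambda$ is obtained from $\mu$ by adding the box $(i,j)$, then 4.3 gives
$$c_\mu(1-az_\lambda/z_\mu)=c_\mu\big(1+(-1)^iav^{2(j-i)}\big)=c_\lambda,$$
so (a) follows from (b).

Thus (a) holds for all $y\in M_{n-1}$, in particular for $y=\mathbf a_1$. By invariance and 4.1(b) it holds for all $y\in M_n$. This completes the proof of Theorem 0.6.

## 5. Reduced homology; examples

**5.1.** We have $R=\mathbf Q[f]\otimes\bar R$, where $f=\sum x_i$ and $\bar R$ is generated by the differences $x_i-x_j$. Correspondingly $F(\alpha)=\mathbf Q[f]\otimes\bar F(\alpha)$. The complexes $\bar F(\alpha)$ have canonical flips as in 1.2, and they define the reduced homology $\bar{\mathbf H}$. We obtain
$$\mathbf H(L)=\bar{\mathbf H}(L)\otimes(\mathbf Q[f]\oplus\mathbf Q[f]\theta),\qquad\iota f=f,\quad\iota\theta=-\theta.$$
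By 0.4, the graded dimensions of the two eigenspaces of $\iota$ on $\bar{\mathbf H}(L)$ are invariants. Moreover
$$Q_{j,d}=\sum_k(-1)^k\operatorname{tr}(\iota,\bar{\mathbf H}^{k,j,d}(L)).$$
This gives 0.8(a).

Rasmussen [Ra] proved that two-bridge knots are KR-thin. In particular, for each $(j,d)$ there is at most one $k$ with $\bar{\mathbf H}^{k,j,d}\ne0$. This gives 0.8(b).

**5.2.** We set $z=v^2-v^{-2}$. From 0.5 and 3.4 we find
$$\chi_2(\sigma_1^3,1)=v^{-1}U(1-az),\qquad\chi_2(\sigma_1,\sigma_1)=-U\,\frac{1+a-az}{1+v^2}.$$
By 3.1(a), 2.2 and 3.4,
$$\begin{aligned}
\Phi:=\chi_3(\sigma_1,\sigma_2^{-1}\sigma_1\sigma_2^{-1})&=-av^{-1}\chi_2(\sigma_1^3,1)-zU\chi_2(\sigma_1,\sigma_1)\\
&=-v^{-2}U(1-a^2+a-az).
\end{aligned}$$
This, together with the same computation for the mirror image, gives
$$Q\big(L(\sigma_1^{\pm1},\sigma_2^{\mp1}\sigma_1^{\pm1}\sigma_2^{\mp1})\big)/U=1\pm(a^{-1}-a+v^{-2}-v^2).$$
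In both cases the underlying knot is the figure-eight knot, whose reduced homology has dimension $5$. Its two strong inversions therefore act with opposite signs on four of the five homogeneous generators.

**5.3.** Let $L=L(\sigma_1^3\sigma_3,\ \sigma_2^{-1}\sigma_1^{-2}\sigma_3\sigma_2^{-1})$. Up to mirror image, its underlying knot is $9_{42}$. We set
$$g(r,s)=\chi_4(\sigma_1^r\sigma_3,\ \sigma_2^{-1}\sigma_1^s\sigma_3\sigma_2^{-1}).$$
By §2 and 3.4(a),
$$g(0,0)=U\Phi,\qquad g(0,1)=g(1,0)=-av^{-1}\Phi,\qquad g(1,-1)=v^{-2}\chi_2(\sigma_1,\sigma_1).$$
The relations 3.2 express $g(3,-2)$ through these four values. We obtain
$$Q(L)/U=(a^{-1}-a)(v^2-v^{-2})+3-v^4-v^{-4}.$$

The HOMFLY-PT polynomial of $9_{42}$ has seven terms in these variables, each with coefficient $\pm1$. On the other hand, 0.8(a) gives $\dim\bar{\mathbf H}(L)\ge9$. Thus the trace detects two generators which cancel in the Euler characteristic. That such generators exist was known (see [Ra]); here it follows from a computation in $M_4$.

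## References

[AHM] A. Alishahi, K. Hendricks and C. Y. Mak, *Symmetries of symplectic Khovanov–Rozansky homology*, arXiv:2611.23437.

[C] O. Couture, *Khovanov homology for signed divides*, Algebr. Geom. Topol. **9** (2009).

[CL] C. Collari and P. Lisca, *A polynomial invariant of strongly involutive links*, arXiv:2606.21471.

[DGKT] F. Deloup, D. Garber, S. Kaplan and M. Teicher, *Palindromic braids*, arXiv:math/0410288.

[GP] M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.

[H] M. Hogancamp, *Categorified Young symmetrizers and stable homology of torus links*, Geom. Topol. **22** (2018).

[IRS] N. F. J. Inglis, R. W. Richardson and J. Saxl, *An explicit model for the complex representations of $S_n$*, Arch. Math. **54** (1990).

[J] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. **126** (1987).

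[Ka] T. Kálmán, *Meridian twisting of closed braids and the Homfly polynomial*, Math. Proc. Cambridge Philos. Soc. **146** (2009).

[Kh] M. Khovanov, *Triply-graded link homology and Hochschild homology of Soergel bimodules*, Internat. J. Math. **18** (2007).

[KR] M. Khovanov and L. Rozansky, *Matrix factorizations and link homology II*, Geom. Topol. **12** (2008).

[Kr] D. Krasner, *Integral HOMFLY-PT and $sl(n)$-link homology*, Int. J. Math. Math. Sci. (2010).

[L] G. Lusztig, *Hecke modules based on involutions in extended Weyl groups*, Represent. Theory **22** (2018).

[LV1] G. Lusztig and D. A. Vogan, *Hecke algebras and involutions in Weyl groups*, Bull. Inst. Math. Acad. Sinica (N.S.) **7** (2012).

[LV2] G. Lusztig and D. A. Vogan, *Hecke algebras and involutions in Coxeter groups*, in: Representations of reductive groups, Progr. Math. **312**, 2015.

[LW] A. Lobb and L. Watson, *A refinement of Khovanov homology*, Geom. Topol. **25** (2021).

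[M] A. Merz, *The Alexander and Markov theorems for strongly involutive links*, arXiv:2406.13592.

[Ra] J. Rasmussen, *Some differentials on Khovanov–Rozansky homology*, Geom. Topol. **19** (2015).

[R] R. Rouquier, *Categorification of $\mathfrak{sl}_2$ and braid groups*, Contemp. Math. **406** (2006).

[S] T. Sano, *Involutive Khovanov homology and equivariant knots II*, arXiv:2608.07114.
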